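# A Nonlinear Adiabatic Theorem for Oscillons/I-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real scalar field whose mass term runs logarithmically with a coefficient $K$ has exactly periodic Gaussian oscillons, or $I$-balls. Their adiabatic invariance has been derived by assuming that the field stays close to the instantaneous $I$-ball, although that solution is subject to parametric resonance. We remove this assumption. Let $K$, the mass and the cosmic scale factor vary analytically, by amounts of order unity, at a rate $\alpha m$ with $K^2\ll\alpha\ll K$. We prove from the full nonlinear field equation, in any spatial dimension, that the adiabatic charge is conserved with relative error $O(\alpha)$ and that the field follows the instantaneous Gaussian with relative error $O(\alpha/K)$. The second bound is optimal. The proof constructs a deforming $I$-ball that solves the field equation up to an error exponentially small in $1/K$.

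## I. INTRODUCTION

Oscillons are localized oscillations of a real scalar field that survive for very many periods [1,2]. Kasuya, Kawasaki and Takahashi attributed this to an adiabatic invariant $I$ and called them $I$-balls [3]. Effective field theories have since produced a conserved charge order by order in nonrelativistic or gradient expansions [4–6], without bounds on the remainder.

The idea is best tested with the potential

$$V=\frac12m^2\phi^2\left[1-K\ln\frac{\phi^2}{2M^2}\right],\qquad K>0,\tag{1}$$

which has exactly periodic Gaussian solutions [7,8]. Kawasaki, Takahashi and Takeda [9] argued that their charge is conserved when a parameter changes infinitely slowly. They predicted that the radius and amplitude scale as $K^{-1/2}$ and $K^{D/4}$ in $D$ spatial dimensions when $K$ changes at a rate $\alpha m$ with $\alpha\ll K$. Their lattice simulations agreed.

That argument takes for granted that the field remains near a separable solution of the theory with frozen parameters. However, Koutvitsky and Maslov [10] and Ibe, Kawasaki, Nakano and Sonomoto [11] found that these solutions have instability bands, which a varying parameter sweeps through. The adiabatic theorems known for nonlinear Schrödinger equations [12,13] concern systems with an exact U(1) symmetry, which a real field lacks. Passing to the nonrelativistic limit leaves an error that is a power of $K$. Since errors can grow at a rate of order $Km$, such an estimate reaches only $mt\sim K^{-1}\ln(1/K)$. To our knowledge, no adiabatic theorem has been proved for the nonlinear field equation of (1).

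In this paper we prove one for $K^2\ll\alpha\ll K$, and hence for times up to $mt\sim K^{-2}$. Nothing is assumed about periodicity or separability after the initial time. All parameters in (1) may vary, and the universe may expand. We bound the errors in the charge and the profile, and compute the leading non-adiabatic oscillation of the radius.

Section II states the result and rewrites the field equation with the oscillation phase as an independent variable. Section III constructs an exponentially accurate approximate solution. Section IV compares it with the true solution and completes the proof. Section V discusses the scope of the result.

## II. ADIABATIC CHARGE CONSERVATION

We first state the theorem, and then derive the form of the field equation on which its proof rests.

### A. Statement

We study the equation

$$\ddot\phi-c(t)^2\Delta\phi+\phi-K(t)\left[b(t)+\ln\phi^2\right]\phi=0,\qquad x\in\mathbb R^D.\tag{2}$$

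The problem of Ref. [9] is $b=c=1$, in units $m=2M^2=1$.

Equation (2) also describes a field $\phi_{\rm ph}$ with time-dependent $m,M,K$ in a flat universe with scale factor $\mathsf a$. Indeed, put $dt=m\,dt_{\rm ph}$, $Z=(m\mathsf a^D)^{1/2}$ and $\phi=Z\phi_{\rm ph}$. This gives (2) with $c=1/(m\mathsf a)$ and $b=1-\ln(2M^2Z^2)+\ddot Z/(KZ)$.

Fix $D\ge1$, $S>0$, $B\ge1$ and $A_0>0$. We assume that $K/K_0$, $c$ and $b$ are real functions of $\alpha t$ that extend holomorphically to distance $1/B$ from $[0,S]$ and are bounded there by $B$. At real points we require $K/K_0\ge 1/B$ and $c\ge1/B$. We normalize $K(0)=K_0$ and $c(0)=1$.

The adiabatic prediction for the profile is

$$G(t,x)=Ae^{-\sigma|x|^2/2},\qquad \sigma=\frac K{c^2},\qquad A=A_0\left(\frac{\sigma}{K_0}\right)^{D/4}.$$

Its radius is $R=\sqrt{2/\sigma}$, and $N_G=\int G^2d^Dx\asymp K_0^{-D/2}$ is constant. As in Refs. [3,9], the adiabatic charge is

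$$I(t)=\frac1{2\pi}\int_t^{t+2\pi/\omega(t)}dt'\int d^Dx\,\dot\phi^2,\qquad \omega=1+\frac{K\lambda}2,\quad\lambda=D-1-b-\ln\frac{A^2}4 .$$

Here $\omega$ is the frequency of the instantaneous $I$-ball up to $O(K_0^2)$. A change of $\omega$ by $O(\alpha)$ does not affect the result, so the exact frequency may be used instead.

Write $t_*=S/\alpha+7$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. By a solution we mean one for which $(\phi,\dot\phi)$ is continuous from $[0,t_*]$ to $H^1\times L^2$ and $\|\langle x\rangle\phi\|_2$ is bounded.

**Theorem.** *There is a constant $C_0$ with the following property. Suppose that*

$$C_0K_0^2\le\alpha\le K_0/C_0,\tag{3}$$

*and put $\eta=\alpha/K_0$. Take $\phi(0)=G(0)+\psi_0$ and $\dot\phi(0)=\psi_1$, where $\psi_0,\psi_1$ are Schwartz functions, not necessarily radial, with*

$$\|\langle x\rangle\psi_0\|_{H^1}+\|\psi_1\|_2\le\alpha^2e^{-C_0/\eta}.\tag{4}$$

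*Then (2) has a solution. Every solution satisfies, for $0\le t\le S/\alpha$,*

$$I(t)=I(0)\,[1+O(\alpha)],\tag{5}$$

*and, for some phase $\vartheta(t)$,*

$$\|\phi-G\sin\vartheta\|_2+\|\dot\phi-G\cos\vartheta\|_2+R\,\|\nabla(\phi-G\sin\vartheta)\|_2=O(\eta)\|G\|_2.\tag{6}$$

*For $0\le t\le2/K_0$, the envelope $(\phi^2+\dot\phi^2)^{1/2}$ agrees, up to a relative $L^2$ error $O(\eta^2)$, with a Gaussian of radius*

$$R(t)\left[1+\frac{\nu\eta}{2\sqrt2}\sin(\sqrt2K_0t)\right],\qquad\nu=\frac{\dot\sigma(0)}{\alpha K_0}.\tag{7}$$

*All constants depend only on $D,S,B,A_0$.*

By (7), the order in (6) cannot be improved when $\nu\ne0$. The choice $K=K_0/(1+\alpha t)$ of Ref. [9] has $\nu=-1$. The energy generally changes by a relative amount of order $K_0$, so (5) is more accurate than energy conservation by the factor $\eta$.

### B. Form of the field equation in terms of the phase

The nonlinearity is singular wherever $\phi=0$. We straighten these surfaces by combining two classical devices, polar variables and a partial hodograph transformation.

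Suppose that functions $a,T,\beta$ of $(s,x)$ satisfy $|\beta|\le1/2$ and

$$\partial_sa=\beta\cos s,\qquad\partial_sT=1+\beta\sin s.\tag{8}$$

Define a field $\varphi$ by $\varphi(T(s,x),x)=e^{a(s,x)}\sin s$. Thus $T$ is the time at which the phase at $x$ equals $s$. The chain rule gives

$$\dot\varphi=e^a\cos s,\qquad\nabla\varphi=e^a(\sin s\,\nabla a-\cos s\,\nabla T),\qquad\ddot\varphi=e^a\left(\frac\beta{1+\beta\sin s}-\sin s\right),\tag{9}$$

where $a$ and $T$ are differentiated at fixed $s$. Using $\nabla\dot\varphi=e^a\cos s\,\nabla a-\ddot\varphi\,\nabla T$, we also find

$$\Delta\varphi=e^a\left[\sin s\,(\Delta a+|\nabla a|^2)-\cos s\,(\Delta T+2\nabla a\cdot\nabla T)\right]+|\nabla T|^2\ddot\varphi .$$

Hence the left side of (2), evaluated on $\varphi$, equals

$$\frac{e^a}{1+\beta\sin s}\,(\beta-F-W\beta),\tag{10}$$

where

$$\begin{aligned}F&=c^2\left[\sin s\,(\Delta a+|\nabla a|^2-|\nabla T|^2)-\cos s\,(\Delta T+2\nabla a\cdot\nabla T)\right]+K\sin s\,(b+2a+\ln\sin^2s),\\ W&=c^2|\nabla T|^2+F\sin s .\end{aligned}$$

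The coefficients are evaluated at time $T(s,x)$. The singularity now appears only in the known continuous function $\sin s\ln\sin^2s$, and the equation is analytic in the unknowns.

## III. APPROXIMATE $I$-BALL SOLUTION

We now make (10) exponentially small by taking $a,T,\beta$ to be polynomials in $x$ of degree of order $1/K_0$. We control them with a shrinking radius of analyticity. This is a standard method [14], which Ferriere has applied to the logarithmic Schrödinger equation [15]. To reach $t\sim K_0^{-2}$ we need a norm adapted to the modes of the $I$-ball.

### A. Hermite expansion

For a multi-index $j$, let $h_j(y)=\mathbb E\,(y+i\Xi)^j$, where $\Xi$ has independent centered Gaussian components of variance $1/2$. Put $\mathcal N=y\cdot\nabla-\frac12\Delta$. These Hermite polynomials obey

$$\partial_kh_j=j_kh_{j-e_k},\qquad\mathcal Nh_j=|j|h_j,\qquad h_jh_{j'}=\sum_k\frac{k!}{2^{|k|}}\binom jk\binom{j'}kh_{j+j'-2k}.$$

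Let $\rho\ge r\ge100$ and $N=\lfloor r^2/400\rfloor$. For $f=\sum f_jh_j$ of degree at most $4N$, define

$$\|f\|=\sum_ju_{|j|}|f_j|,\qquad u_n=\rho^ne^{-n^2/r^2}.$$

Let $P$ be the projection onto $|j|\le N$. It does not increase this norm, and it preserves radial symmetry. We need three further properties.

First, if $\deg f+\deg g\le4N$, then

$$\|fg\|\le\|f\|\|g\|,\qquad\|\mathcal N(fg)\|\le\|\mathcal Nf\|\|g\|+\|f\|\|\mathcal Ng\|.\tag{11}$$

To see this, let $|j|=n$ and $|j'|=n'$. The coefficients with $|k|=p$ in the product formula sum to at most $(nn'/2)^p/p!$. Since $n+n'\le r^2/100$,

$$u_{n+n'-2p}\le u_nu_{n'}\,(2/r^2)^p\,e^{-2nn'/r^2}.$$

Summing over $p$ gives $\|h_jh_{j'}\|\le u_nu_{n'}$. All degrees in the product are at most $n+n'$, so both inequalities follow.

Second, $u_{n-1}\le2u_n/\rho$ gives, for $p=0,1$,

$$\sum_k\|\mathcal N^p\partial_kf\|\le\frac2\rho\|\mathcal N^{p+1}f\|,\qquad\|\mathcal N^p\Delta f\|\le\|\mathcal N^{p+1}f\|.\tag{12}$$

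Third, let $y$ be complex with $|y|\le r/10$. Minkowski's inequality gives $|h_j(y)|\le(|y|+\sqrt n)^n\le2^{-n}u_n$. Therefore

$$|f(y)|\le\|f\|,\qquad|(1-P)f(y)|\le2^{-N}\|f\|,\qquad\|f-f(0)\|\le2\|\mathcal Nf\|.\tag{13}$$

### B. Truncated equation

Put $T_0(s)=T(s,0)$. For the rest of this section, $K,c,b,\sigma$ without an argument are evaluated at $T_0$, and a prime denotes $d/ds$. Set

$$y=\sqrt\sigma\,x,\qquad a=-\tfrac12|y|^2+v,\qquad\mu=\frac{\sigma'}{\sigma}=\frac{\dot\sigma}{\sigma}\,[1+\beta(s,0)\sin s].$$

In the variables $(s,y)$, Eq. (8) becomes

$$\partial_sv=\beta\cos s+\frac\mu2(|y|^2-y\cdot\nabla v),\qquad\partial_sT=1+\beta\sin s-\frac\mu2\,y\cdot\nabla T.\tag{14}$$

Moreover, $F=K\sum_{i=1}^3\gamma_iY_i$ and $W=K\gamma_1|\nabla T|^2+F\sin s$, where

$$\begin{aligned}Y_1&=\sin s\,(|y|^2-D-2\mathcal Nv+|\nabla v|^2-|\nabla T|^2)+2\cos s\,(\mathcal NT-\nabla v\cdot\nabla T),\\Y_2&=\sin s\,(2v-|y|^2+\ln\sin^2s),\qquad Y_3=\sin s,\\ \gamma_1&=c(T)^2/c^2,\qquad\gamma_2=K(T)/K,\qquad\gamma_3=K(T)b(T)/K.\end{aligned}$$

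Each $\gamma_i$ is a power series $\sum_p\gamma_{i,p}d^p$ in $d=\alpha(T-T_0)$, with $|\gamma_{i,p}|\le C^{p+1}$. Define $\tilde\gamma_i$ by replacing $d^p$ with $d^{[p]}$, where $d^{[0]}=1$ and $d^{[p+1]}=P(d\,d^{[p]})$. If $\deg T\le N$, induction with (11) and (13) gives

$$\|d^{[p]}\|\le\|d\|^p,\qquad\|\mathcal Nd^{[p]}\|\le p\|d\|^{p-1}\|\mathcal Nd\|,\qquad|d^{[p]}-d^p|\le p\,2^{-N}\|d\|^p.\tag{15}$$

Let $\tilde F,\tilde W$ be $F,W$ with $\tilde\gamma_i$ in place of $\gamma_i$. Their degrees are at most $3N$.

We solve (14) for radial polynomials $v,T$ of degree at most $N$, with $\beta$ determined by

$$\beta=P(\tilde F+\tilde W\beta).\tag{16}$$

The initial values are $v=\ln A_0$ and $T=0$ at $s=\pi/2$. While $\|d\|$ is small and $\|\tilde W\|<1$, this is a finite system of ordinary differential equations, continuous in $s$ and smooth in the unknowns.

We follow it for $0\le s-\pi/2\le S_1/\alpha$, where $S_1=S+1/(4B)$, and take

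$$\rho(s)=(BK_0)^{-1/2}e^{-\Lambda\alpha(s-\pi/2)},\qquad r=(BK_0)^{-1/2}e^{-\Lambda S_1}.$$

Thus $K\rho^2\le1$ and $KN\le1$. For $w=(v,T)$ and $p=1,2$, put $|w|_p=\rho^{-2}(\|\mathcal N^pv\|+\|\mathcal N^pT\|)$. We argue by continuity, assuming

$$|w|_1\le L\eta,\qquad|v(s,0)|\le L,\tag{17}$$

and then improving both bounds.

Constants $C$ and $O(\cdot)$ depend only on $D,S,B,A_0$. Constants $C_*$ and $O_*(\cdot)$ may also depend on $L,\Lambda\ge1$. We choose $C_0$ last. By (3), we may therefore assume $C_*\eta\le1$ and $C_*K_0\le\eta$ for each $C_*$ that occurs. In particular, $C_*K_0^2\le\alpha$ and $\eta\rho^2\ge L$.

Split $\tilde F=F_0+F_1+F_2+F_3$, with

$$\begin{aligned}F_0&=K\sin s\,(b-D+\ln\sin^2s),&F_1&=2K[\sin s\,(1-\mathcal N)v+\cos s\,\mathcal NT],\\F_2&=K[\sin s\,(|\nabla v|^2-|\nabla T|^2)-2\cos s\,\nabla v\cdot\nabla T],\quad&F_3&=K\textstyle\sum_i(\tilde\gamma_i-\gamma_{i,0})Y_i.\end{aligned}$$

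We have $\|d\|\le2\|\mathcal Nd\|\le2\alpha\rho^2|w|_1\le2L\eta^2$. Equations (11), (12) and (15) then give

$$\|\tilde\gamma_i-\gamma_{i,0}\|+\|\mathcal N\tilde\gamma_i\|\le C\alpha\rho^2|w|_1,\qquad\|Y_i\|\le C\rho^2,\qquad\|\mathcal NY_i\|\le C\rho^2(1+|w|_2).$$

Hence, for $p=0,1$,

$$\|\mathcal N^pF_2\|\le CK\rho^2|w|_1|w|_{p+1},\qquad\|\mathcal N^pF_3\|\le C\alpha\rho^2|w|_{p+1}.$$

The term $K\tilde\gamma_1|\nabla T|^2$ obeys the same bounds as $F_2$. Including $F_0$ and $F_1$, we obtain

$$\|\tilde F\|+\|\tilde W\|\le CL\alpha\rho^2\le CL\eta,\qquad\|\mathcal N\tilde F\|+\|\mathcal N\tilde W\|\le CK\rho^2|w|_2 .$$

So (16) has a unique solution, and (11) gives $\|\mathcal N\beta\|\le CK\rho^2|w|_2$. Since $\mathcal NF_0=0$ and $K\eta\le B\alpha$, it follows that

$$\|\beta\|\le CL\alpha\rho^2\le CL\eta,\qquad\|\mathcal N(\beta-F_1)\|\le CL\alpha\rho^2|w|_2.\tag{18}$$

In particular, $|\mu|\le C\alpha$ and $0\le\alpha T_0\le S+1/(2B)$.

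By (13) and (15), the truncation error on the complex ball $|y|\le r/10$ is

$$|\beta-F-W\beta|\le C\,2^{-N}.\tag{19}$$

Cauchy's estimates and $r^{-2}=O_*(K_0)$ give, for real $|y|\le r/20$,

$$\begin{aligned}v&=v_0-\tfrac12\xi|y|^2+O_*(\alpha|y|^4),&T&=T_0+\tfrac12\tau|y|^2+O_*(\alpha|y|^4),\\|\nabla v|+|\nabla T|&=O_*(\eta|y|),&\beta&=\beta(s,0)+O_*(\alpha|y|^2).\end{aligned}\tag{20}$$

These expansions define $v_0(s)$, $\xi(s)$ and $\tau(s)$, with $\xi,\tau=O_*(\eta)$.

### C. Radius and amplitude

Expand (19) at $y=0$, noting that $2^{-N}=O_*(K_0\alpha)$. The constant term gives

$$\beta(s,0)=K\sin s\,(b-D+2v_0+\ln\sin^2s)-DK(\xi\sin s+\tau\cos s)+O_*(K_0^2).\tag{21}$$

The coefficient of $|y|^2/2$ in $\beta$ is

$$\beta_2=2K(X_1\sin s+X_2\cos s)+O_*(K_0\alpha),\qquad X_1=\xi(1+\xi)-\tau^2,\quad X_2=2(1+\xi)\tau .$$

The remainder contains the Laplacians of the quartic terms in (20), the variation of $\gamma_i$, and $W\beta$. From (14),

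$$\xi'=-\beta_2\cos s-\mu(1+\xi),\qquad\tau'=\beta_2\sin s-\mu\tau.$$

Thus $\xi',\tau'=O_*(\alpha)$. Also $\mu=\bar\mu+O_*(K_0\alpha)$, where $\bar\mu=\dot\sigma/\sigma$.

We remove the fast oscillations and the adiabatic drift by setting

$$\bar\xi=\xi+\frac K2(X_2\sin2s-X_1\cos2s),\qquad\zeta=\tau+\frac K2(X_1\sin2s+X_2\cos2s)+\frac{\bar\mu}{2K}.$$

Differentiation yields

$$\begin{aligned}\bar\xi'&=-2K(1+\bar\xi)\zeta+O_*(K_0\alpha),\\\zeta'&=K[\bar\xi(1+\bar\xi)-\zeta^2]+\frac{\bar\mu^2}{4K}+\Big(\frac{\bar\mu}{2K}\Big)'+O_*(K_0\alpha).\end{aligned}\tag{22}$$

The first terms on the right are the known equations for a Gaussian solution of the logarithmic Schrödinger equation [16,17]. They conserve

$$H=\frac{\zeta^2}{1+\bar\xi}+\bar\xi-\ln(1+\bar\xi)\asymp\bar\xi^2+\zeta^2 .$$

All other terms in (22) are $O(\alpha\eta)$, so $|(\sqrt H)'|\le C\alpha\eta$ almost everywhere. Initially $\sqrt H=O(\eta)$. Integrating over an interval of length at most $S_1/\alpha$ gives

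$$|\xi|+|\tau|\le C\eta,\tag{23}$$

with $C$ independent of $L$ and $\Lambda$.

Next, $v_0'=\beta(s,0)\cos s$. Equations (21) and (23) imply

$$\left[v_0-\frac K2\sin^2s\,(b-D-1+2v_0+\ln\sin^2s)\right]'=O(\alpha).$$

Hence $|v_0|\le C$, again independently of $L$ and $\Lambda$.

### D. Higher modes

Only even degrees occur, so it remains to treat $n=|j|\ge4$. Let $w_j=(v_j,T_j)$ be the Hermite coefficients and put $q=v_j\sin s-T_j\cos s$. The coefficient of $h_j$ in $F_1$ is $2K(v_j\sin s-nq)$. Equations (12), (14) and (18) therefore give

$$w_j'=2K(v_j\sin s-nq)(\cos s,\sin s)+\mathcal R_j,\qquad\rho^{-2}\sum_{|j|\ge4}nu_n|\mathcal R_j|\le CL\alpha|w|_2 .$$

The linear term is too large to estimate directly. We use instead the quadratic form

$$Q_j=\Big(1-\frac1n\Big)v_j^2+T_j^2+2Knq^2+K\Big[\Big(2-\frac1n\Big)v_j^2\cos2s+2v_jT_j\sin2s\Big].$$

Since $K$ is small and $Kn\le1$, we have $Q_j\asymp|w_j|^2$ uniformly in $j$.

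For constant $K$ and $\mathcal R_j=0$, we have $q'=v_j\cos s+T_j\sin s$. The first three terms of $Q_j$ then have derivative

$$2K\Big[\Big(2-\frac1n\Big)v_j^2\sin2s-2v_jT_j\cos2s\Big].$$

This cancels against the derivative of the trigonometric factors in the last term. What remains is $O(K^2n|w_j|^2)$. Restoring $K'=O(\alpha K_0)$ and $\mathcal R_j$, we obtain, almost everywhere,

$$|(\sqrt{Q_j})'|\le CK_0^2\,n\sqrt{Q_j}+C|\mathcal R_j|.$$

Put $U_p=\rho^{-2}\sum_{|j|\ge4}n^pu_n\sqrt{Q_j}$. The second derivatives of $h_j$ at the origin are at most $Cn^22^{-n}u_n/\rho^2$. Hence the Hermite coefficients of $w$ of degree two are at most $C(|\xi|+|\tau|+U_1)$. By (23),

$$|w|_p\le C(\eta+U_p),\qquad p=1,2.$$

The weight $\rho^{-2}u_n$ decays at the rate $\Lambda\alpha(n-2)\ge\Lambda\alpha n/2$. Since $K_0^2\le\alpha$,

$$U_1'\le-\tfrac12\Lambda\alpha U_2+C_1L\alpha(U_2+\eta),$$

with $C_1$ independent of $L$ and $\Lambda$. Choose $\Lambda=4C_1L$. Then $U_1'\le C_1L\alpha(\eta-U_1)$. As $U_1$ vanishes initially, $U_1\le\eta$.

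We have shown that $|w|_1\le C\eta$ and $|v_0|\le C$. Taking $L=2C$ improves (17), so the truncated solution exists on the whole interval and obeys all the estimates above. From now on $L$ and $\Lambda$ are fixed, and we drop the stars.

## IV. ADIABATIC DEFORMATION OF $I$-BALLS

We return to the variables $(t,x)$ and show that the true field follows the solution just constructed. We then evaluate its profile and charge.

### A. Comparison with the true solution

Put $x_0=r/(40\sqrt{\max\sigma})$. For $|x|\le2x_0$ we have $\partial_sT=1+O(\eta)$ at fixed $x$. Thus $t=T(s,x)$ can be inverted for all $0\le t\le t_*$. The resulting field $\varphi$ is $C^2$ by (9).

Let $0\le\chi(x)\le1$ be a smooth cutoff with bounded derivatives, equal to one for $|x|\le x_0$ and zero for $|x|\ge2x_0$. Define

$$g=\chi e^a,\qquad\tilde\phi=\chi\varphi=g\sin s.$$

Then $0\le g\le C$ and $|\dot g|\le g$.

Let $\mathcal R$ be the left side of (2) evaluated on $\tilde\phi$. It is $\chi$ times (10), plus

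$$-2c^2\nabla\chi\cdot\nabla\varphi-c^2\varphi\Delta\chi-K\varphi\chi\ln\chi^2.$$

These extra terms are supported where $|y|^2\ge1/(CK_0)$, and (20) gives $a\le C-|y|^2/4$. Together with (19) and $N\asymp1/K_0$, this proves

$$\|\mathcal R(t)\|_2+\|\langle x\rangle(\tilde\phi(0)-G(0))\|_{H^1}\le Ce^{-\varepsilon/K_0}\tag{24}$$

for some $\varepsilon>0$ independent of $C_0$. The initial velocity of $\tilde\phi$ is zero.

*Existence.* We use the usual regularization of the logarithm (cf. Ref. [18]). Truncate $\ln\phi^2$ to $[-k,k]$, which makes the nonlinearity globally Lipschitz. Let $\Pi_k\ge0$ be the primitive of $2\phi\min(k,\ln_+\phi^{-2})$ vanishing at zero, and put

$$\mathcal Y=\int\langle x\rangle^2\left[\dot\phi^2+c^2|\nabla\phi|^2+\phi^2+K\Pi_k(\phi)\right].$$

For small $\theta>0$ we have $\ln_+\phi^2\le\ln(2+\mathcal Y)+C[\phi^2/(2+\mathcal Y)]^\theta$. The weighted energy identity and Sobolev's inequality then give $\dot{\mathcal Y}\le C\mathcal Y\ln(2+\mathcal Y)$, uniformly in $k$. The initial value is also bounded uniformly in $k$. Local compactness yields a weak solution with $\langle x\rangle\phi$ bounded in $H^1$.

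Bounds on $\|\phi\|_{H^1}$ and $\|\langle x\rangle\phi\|_2$ control the $L^p$ norms for all $p$ near 2, on both sides. Hence $\phi\ln\phi^2$ is bounded in $L^2$. Linear theory gives the required continuity in time. The same observation justifies the energy identity below for any solution.

*Stability.* The difference $\psi=\phi-\tilde\phi$ satisfies

$$\ddot\psi-c^2\Delta\psi+\psi-K\psi\ln(g^2+\psi^2)=K(b\psi+\Gamma)-\mathcal R,$$

where

$$\Gamma=(\tilde\phi+\psi)\ln(\tilde\phi+\psi)^2-\tilde\phi\ln\tilde\phi^2-\psi\ln(g^2+\psi^2).$$

Where $g=0$, $\Gamma$ vanishes. Elsewhere we claim that

$$|\Gamma|\le C|\psi|\left(1+\big|\ln|\sin s|\big|\right).\tag{25}$$

Since $\Gamma$ is homogeneous of degree one in $(g,\psi)$, we may take $g^2+\psi^2=1$. The claim is immediate if $|\psi|\ge1/2$. Otherwise $g\ge1/2$ and

$$\Gamma=\int_{\tilde\phi}^{\tilde\phi+\psi}(2+\ln u^2)\,du.$$

If $|\psi|\le|\tilde\phi|/2$, the integrand is $O(1+|\ln|\tilde\phi||)$. If $|\psi|>|\tilde\phi|/2$, the interval lies in $|u|\le3|\psi|$, and the integral is $O(|\psi|(1+|\ln|\psi||))$. Both cases give (25).

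Define

$$\mathcal E=\frac12\int\left[\dot\psi^2+c^2|\nabla\psi|^2+\psi^2+K\Psi\right],\qquad\Psi=-\int_0^{\psi^2}\ln(g^2+u)\,du .$$

For small $\theta>0$ we have $-C(\psi^2+|\psi|^{2+\theta})\le\Psi\le C|\psi|^{2-\theta}$. As long as $\|\psi\|_{H^1}\le1$, the smallness of $K$ therefore gives

$$\|\dot\psi\|_2^2+\|\psi\|_{H^1}^2+K\int|\Psi|\le C\mathcal E.$$

The derivative of $\Psi$ at fixed $\psi$ is $-2g\dot g\ln(1+\psi^2/g^2)$, whose modulus is at most $2\psi^2$. Consequently,

$$\dot{\mathcal E}\le CK_0\mathcal E+CK_0\int_{g>0}|\psi\dot\psi|\,\big|\ln|\sin s|\big|+\frac{\|\mathcal R\|_2^2}{K_0}.$$

The logarithm is unbounded in space, so we integrate in time first. At fixed $x$ we have $2/3\le\dot s\le2$, and $\ln|\sin s|$ has bounded $L^2$ norm on each unit time interval. The supremum of $\psi^2$ on such an interval is bounded by the integral of $C(\psi^2+\dot\psi^2)$ over it and the preceding interval. On the first interval we use $\psi(0,x)^2$ in place of the preceding one. The Cauchy–Schwarz inequality then gives

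$$\int_0^t\!\int_{g>0}|\psi\dot\psi|\,\big|\ln|\sin s|\big|\le C\mathcal E(0)+C\int_0^t\mathcal E .$$

By Gronwall's inequality, (4) and (24),

$$\mathcal E(t)\le Ce^{C/\eta}\left(\alpha^2e^{-C_0/\eta}+e^{-\varepsilon/K_0}\right),\qquad0\le t\le t_*.\tag{26}$$

Condition (3) gives $1/\eta\le1/(C_0K_0)$ and $\alpha\ge K_0^2$. For large $C_0$ we conclude that

$$\|\psi\|_{H^1}+\|\dot\psi\|_2\le\alpha .\tag{27}$$

By continuity, this also justifies the assumption $\|\psi\|_{H^1}\le1$.

Since $\alpha\le\eta^2$, $R\alpha=O(\eta)$ and $N_G\ge1/C$, it is now enough to prove (5)–(7) for $\tilde\phi$.

### B. Profile and adiabatic charge

Let $\vartheta(t)=s(t,0)$ and $z=\sqrt{\sigma(t)}\,x$. By (21), $\dot\vartheta=1+O(K_0)$. On the support of $\chi$ we have $|z|^2\le C/K_0$, and (8), (20) and (21) give

$$s(t,x)=\vartheta+O(\eta|z|^2),\qquad a=v_0(\vartheta)-\tfrac12[1+\xi(\vartheta)]|z|^2+O(\alpha|z|^2+\alpha|z|^4).\tag{28}$$

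Put $\hat A=e^{v_0(\vartheta)}$ and $\hat G=\hat Ae^{-|z|^2/2}$. Using also (9) and the gradient bound in (20), we find, on all of $\mathbb R^D$,

$$|\tilde\phi-\hat G\sin\vartheta|+|\partial_t\tilde\phi-\hat G\cos\vartheta|+R\,|\nabla(\tilde\phi-\hat G\sin\vartheta)|\le C\eta\,e^{-|z|^2/4}.\tag{29}$$

In the identities that follow we omit the exponentially small terms due to $\mathcal R$. The energy of $\tilde\phi$ and its derivative are

$$E=\frac12\int\left[(\partial_t\tilde\phi)^2+c^2|\nabla\tilde\phi|^2+\tilde\phi^2-K\tilde\phi^2(b-1+\ln\tilde\phi^2)\right],$$

$$\dot E=c\dot c\int|\nabla\tilde\phi|^2-\frac12\int\tilde\phi^2\left[\dot K(b-1+\ln\tilde\phi^2)+K\dot b\right].$$

By (29), $E=\frac12\|\hat G\|_2^2\,[1+O(\eta)]$ and $\dot E=O(\alpha K_0N_G)$. Thus $\|\hat G\|_2^2=N_G[1+O(\eta)]$, or equivalently $\hat A=A[1+O(\eta)]$. This proves (6).

For $t\le2/K_0$, Eq. (22) reduces to

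$$\bar\xi'=-2K_0\zeta+O(\alpha\eta),\qquad\zeta'=K_0\bar\xi+O(\alpha\eta),$$

with initial values $\bar\xi=0$ and $\zeta=\nu\eta/2$. Hence

$$\xi=-\frac{\nu\eta}{\sqrt2}\sin(\sqrt2K_0t)+O(\eta^2).$$

The envelope of $\tilde\phi$ is $\chi e^a$. By (28), it is a Gaussian of radius $R(1+\xi)^{-1/2}$ up to a relative $L^2$ error $O(\alpha)$. This proves (7).

For the charge we need the energy more accurately. Inserting (29) into $\dot E$ gives

$$\dot E=\frac{N_G}2\sin^2\vartheta\left[DK\frac{\dot c}c-\dot K\Big(b-1-\frac D2+\ln A^2+\ln\sin^2\vartheta\Big)-K\dot b\right]+O(\alpha^2N_G).$$

The averages of $\sin^2\vartheta$ and $\sin^2\vartheta\ln\sin^2\vartheta$ are $1/2$ and $(1-\ln4)/2$. Integration by parts, with $\dot\vartheta=1+O(K_0)$, shows that replacing them by their averages changes $\int\dot E\,dt$ by $O(K_0^2N_G)$. Since

$$\dot\lambda=-\dot b-\frac D2\frac{\dot K}K+D\frac{\dot c}c,$$

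the averaged expression is $\frac14N_G\,\frac d{dt}[K(1+\lambda)]$. Therefore

$$E-\tfrac14N_GK(1+\lambda)=\text{const}+O(\alpha N_G).\tag{30}$$

It remains to identify the left side with $I$. The field equation gives the virial identity

$$\int(\partial_t\tilde\phi)^2=E-\frac K2\int\tilde\phi^2+\frac12\frac d{dt}\int\tilde\phi\,\partial_t\tilde\phi .\tag{31}$$

Fix $x$ and let the phase advance by $2\pi$ from $s(t,x)$. During this cycle, (20), (21) and (28) give

$$\beta=K\sin s\,(b-D+\ln A^2+\ln\sin^2s)+O(\alpha\langle z\rangle^2),$$

with $K,b,A$ evaluated at $t$. By (8), $a$ changes by $O(\alpha\langle z\rangle^2)$, while $T$ increases by

$$2\pi-\pi K\lambda+O(\alpha\langle z\rangle^2)=\frac{2\pi}\omega+O(\alpha\langle z\rangle^2).$$

For frozen coefficients, the same calculation verifies the frequency quoted in Sec. II.

Since $\tilde\phi\,\partial_t\tilde\phi=\frac12\chi^2e^{2a}\sin2s$, the last term of (31) contributes $O(\alpha N_G)$ when integrated over $[t,t+2\pi/\omega]$. Using $E=\frac12N_G[1+O(\eta)]$, we obtain

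$$I=\frac{E-\frac14KN_G}\omega+O(\alpha N_G)=E-\tfrac14N_GK(1+\lambda)+O(\alpha N_G).$$

As $I(0)\asymp N_G$, Eq. (30) gives (5). This completes the proof of the theorem.

## V. DISCUSSION AND CONCLUSIONS

We have derived the adiabatic invariance of the Gaussian $I$-ball from the nonlinear initial value problem. The closeness to the instantaneous solution, assumed in Ref. [9], is now a consequence of the field equation. It holds with the optimal error $O(\alpha/K_0)$, and the charge is conserved to the higher accuracy $O(\alpha)$.

The theorem also covers a varying mass and a prescribed cosmic expansion. Undoing the change of variables in Sec. II A, the physical radius and central amplitude are

$$R_{\rm ph}=\frac1m\sqrt{\frac2K},\qquad\Phi_c\propto K^{D/4}m^{(D-1)/2},$$

independently of $\mathsf a$ and $M$. The physical charge is obtained by replacing $\dot\phi$ with $\dot\phi-(\dot Z/Z)\phi$ in $I$. This is a relative change $O(\alpha)$, so (5) holds for it as well. In particular, an $I$-ball keeps its size and charge for any fixed number of Hubble times when the Hubble rate lies well inside the interval $(K^2m,Km)$.

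The lower bound on $\alpha$ comes from (26), where the accuracy $e^{-\varepsilon/K_0}$ must beat the amplification $e^{CK_0/\alpha}$. The accuracy is set by the number of Hermite levels retained, which is of order $1/K_0$. Resonance begins at the same order, since level $n$ has frequency close to $\sqrt{1+2Kn}$ and reaches $2\omega$ near $n=3/(2K)$. We do not know whether the conclusions hold for $\alpha\ll K_0^2$, so the limit $\alpha\to0$ at fixed $K_0$ remains open.

The proof is specific to the potential (1), and the allowed initial perturbation (4) is exponentially small in $1/\eta$. We have not evaluated $C_0$, so the theorem is asymptotic and does not certify the particular values $K_0=0.1$ and $\alpha=0.01$ simulated in Ref. [9].
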